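\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb}

\title{Long gaps in Hochschild cohomology of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Le}{Lemma}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Co}[Le]{Corollary}

\def\hom{\mathop{\sf Hom}\nolimits}
\def\rhom{\mathop{\sf RHom}\nolimits}
\def\ext{\mathop{\sf Ext}\nolimits}
\def\spec{\mathop{\sf Spec}\nolimits}
\def\depth{\mathop{\sf depth}\nolimits}
\def\soc{\mathop{\sf Soc}\nolimits}
\def\ann{\mathop{\sf Ann}\nolimits}
\def\Hg{{\mathsf H}}
\def\HH{{\mathsf{HH}}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\RG{{\mathsf R}\Gamma_{\fm}}
\def\cO{{\mathcal O}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\ot{\otimes}
\def\lt{\otimes^{\mathsf L}}

\begin{document}

\begin{abstract}
We prove that the Hochschild cohomology $\HH^\bullet(S|K;S)$ of a
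non-smooth commutative algebra can vanish in arbitrarily many
consecutive degrees. Here $K$ is a polynomial ring and $S$ is a
finitely generated $K$-algebra, free as a $K$-module. We also
determine the greatest possible length of such a gap for flat algebras
with Cohen--Macaulay fibres: for coefficients in a module of dimension
$\delta\geq 3$ it is exactly $\delta-2$. These results answer a
question of Avramov and Iyengar.
\end{abstract}

\maketitle

\section{Introduction}
This note asks how many Hochschild cohomology groups of a commutative
algebra must vanish before the algebra is forced to be smooth. Let $K$
be a noetherian ring and let $S$ be a flat $K$-algebra, essentially of
finite type. In homology, two vanishing groups of different parity are
enough. This is due to Avramov and Vigu\'e-Poirrier \cite{AV} and, in
characteristic zero, to \cite{BACH} when $K$ is a field, and to
Rodicio \cite{Ro} in general.

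In cohomology the best known criterion is that of Avramov and Iyengar
\cite{AI}, which extends a theorem of Blanco and Majadas on Gorenstein
rings. Let $S$ be projective over $K$, let $M$ be a finite $S$-module,
let $\fq$ be a prime in its support and put $\delta=\dim M_\fq$. They
prove that $S_\fq$ is smooth if $\HH^n(S|K;M)_\fq$ vanishes on two
intervals of $\delta+1$ non-negative integers whose initial points
have different parity. In particular $S$ is smooth if $\HH^n(S|K;S)=0$
for $\dim S+2$ consecutive $n\geq 0$. In \cite[Section 5]{AI} they
leave open whether the intervals can be shortened. The homological
theorem suggests that intervals of length one might do.

We show that no fixed length will do, even for $M=S$. There are
non-smooth algebras $S$ of arbitrarily large dimension with
$\HH^n(S|K;S)=0$ for $4\leq n<\dim S$, and there is one of dimension
four with $\HH^3=\HH^4=0$. Long gaps were previously known for
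noncommutative algebras \cite{BGMS}. We also find how far the
intervals can be shortened. For $\delta\geq4$, length $\delta$ always
suffices, length $\delta-2$ suffices if the fibres of $S$ are
Cohen--Macaulay, and length $\delta-3$ does not suffice even then.

All rings below are commutative and noetherian.

\section{When depth controls the vanishing of Ext}
In this section $(A,\fm,k)$ is a local ring, $U=\spec A\setminus\{\fm\}$
and $M\not=0$ is a finite $A$-module of depth $t$. We put
$E=\Hg^t_\fm(M)$, which is the lowest non-zero cohomology module of
$\RG M$. The complexes $C$ and $W$ are assumed to have finite homology
modules, which vanish in negative degrees. We write
$C^*=\rhom_A(C,M)$, so that $\ext^n_A(C,M)=\Hg^n(C^*)$. Recall that
there are a spectral sequence
\begin{equation}\label{ss}
\ext^q_A(\Hg_i(C),M)\Longrightarrow \ext^{q+i}_A(C,M)
\end{equation}
and a natural long exact sequence
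\begin{equation}\label{les}
\cdots\to\Hg^{n-1}(C^*)\to \Hg^{n-1}(U,C^*)\buildrel\partial\over\to
\Hg^n_\fm(C^*)\to \Hg^n(C^*)\to\cdots.
\end{equation}
Resolving $C$ by finite free modules, we see that $\Hg^n_\fm(C^*)$ is
the module of morphisms $C\to \RG M[n]$ in the derived category. Hence
if $\Hg_i(C)=0$ for $i<d$, then
\begin{equation}\label{low}
\Hg^n_\fm(C^*)=0\ \ {\rm for}\ n<d+t,\qquad
\Hg^{d+t}_\fm(C^*)=\hom_A(\Hg_d(C),E).
\end{equation}
The first lemma is well known. Its use in deformation theory goes back
to Schlessinger \cite{Sch}.

\begin{Le}\label{compare}
Let $N$ be a finite $A$-module. If $N$ is supported at $\fm$, then
$\ext^q_A(N,M)=0$ for $q<t$. If $N$ restricts to a vector bundle
$\mathcal N$ on $U$, then
$$\ext^q_A(N,M)\cong \Hg^q(U,\mathcal N^\vee\ot \widetilde M),\ \ q\leq t-2.$$
\end{Le}

\begin{proof} Apply (\ref{les}) and (\ref{low}) to $C=N$.
\end{proof}

The same proof works when $A$ is not local, $\fm$ is a maximal ideal
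and $t=\depth M_\fm$.

We call a degree $i$ \emph{visible} for $C$ if the map
$\Hg_i(C)\to \Hg_i(k\lt_AC)$ is non-zero. For a $k$-vector space $V$,
morphisms $C\to V[i]$ are the same as linear maps
$\Hg_i(k\lt_AC)\to V$. Thus $i$ is visible if and only if there is a
morphism $\varphi:C\to k[i]$ with $\Hg_i(\varphi)\not=0$.

\begin{Le}\label{high}
Assume that $i$ is visible for $C$ and that $\Hg_j(C)$ has finite
length for all $j\geq i$. Then $\ext^{i+t}_A(C,M)\not=0$.
\end{Le}

\begin{proof} Choose $\varphi$ as above and consider the composite
$$\ext^t_A(k,M)\buildrel\varphi^*\over\to \ext^{i+t}_A(C,M)\to
\ext^{i+t}_A(\tau_{\geq i}C,M)\cong\ext^t_A(\Hg_i(C),M).$$
The last isomorphism comes from (\ref{ss}) and Lemma \ref{compare}.
The composite is induced by the surjection $\Hg_i(\varphi)$, whose
kernel $N$ has finite length. It is injective because
$\ext^{t-1}_A(N,M)=0$. Since $\ext^t_A(k,M)\not=0$, we are done.
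\end{proof}

The next lemma deals with the highest degree in which $C$ has homology
on $U$.

\begin{Le}\label{edge}
Let $t\geq2$, let $d$ be visible for $C$ and let $c:C\to W[d]$ be a
morphism with the following properties.
\begin{enumerate}
\item[(a)] For every $\fr\in U$ one has $W_\fr\simeq A_\fr$ and
$\Hg_i(C)_\fr=0$ for $i>d$, and the map $\Hg_d(c)_\fr$ is bijective.
\item[(b)] $\Hg_d(k\lt_Ac)=0$.
\end{enumerate}
Then at least one of the modules $\ext^{d+t-1}_A(C,M)$ and
$\ext^{d+t}_A(C,M)$ is non-zero. If $M$ is Cohen--Macaulay, then the
first one is non-zero.
\end{Le}

\begin{proof} Put $Y=(W[d])^*$, $X=C^*$ and $X'=(\tau_{\geq d}C)^*$.
By (a) the composite $Y\to X\to X'$ is an isomorphism on $U$. Put
$$Z=\Hg^{d+t-1}(U,Y).$$
Then $Z$ embeds in $\Hg^{d+t-1}(U,X)$ and is isomorphic to
$\Hg^{d+t-1}(U,X')$. Let $F=\hom_A(\Hg_0(W),M)$. Since $t\geq 2$, we
have
$$Z\cong \Hg^{t-1}(U,\widetilde F)\cong \Hg^t_\fm(F).$$
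The modules $F$ and $M$ are locally isomorphic on $U$, so they have
the same dimension. If $M$ is Cohen--Macaulay this dimension is $t$,
and $Z\not=0$ by Grothendieck's non-vanishing theorem.

Assume that $Z\not=0$ and take a non-zero $z\in Z$ killed by $\fm$. By
(\ref{low}), $\partial z$ is a homomorphism $\Hg_0(W)\to E$. It is
killed by $\fm$, so its values lie in $\soc E$. The image of
$\partial z$ in $\Hg^{d+t}_\fm(X)$ is therefore a composite
$$C\buildrel c\over\to W[d]\to (\soc E)[d]\to \RG M[d+t].$$
By (b) the first two arrows compose to zero. Thus the image of $z$ in
$\Hg^{d+t-1}(U,X)$ is a non-zero element killed by $\partial$. Now
(\ref{les}) gives $\Hg^{d+t-1}(X)\not=0$.

Assume that $Z=0$. Choose $\varphi:C\to k[d]$ with
$\Hg_d(\varphi)\not=0$ and an embedding $k\to E$. Together they define
an element $\xi\in\Hg^{d+t}_\fm(X)$, whose image in
$\Hg^{d+t}_\fm(X')=\hom_A(\Hg_d(C),E)$ is non-zero. Since $Z=0$, the
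map $\Hg^{d+t}_\fm(X')\to \Hg^{d+t}(X')$ is injective. Hence $\xi$ has
non-zero image in $\Hg^{d+t}(X)$.
\end{proof}

\section{Gaps in Hochschild cohomology}
From now on $S$ is a flat $K$-algebra, essentially of finite type, and
for an $S$-module $M$ we put
$$\HH^n(S|K;M)=\ext^n_{S\ot_KS}(S,M).$$
When $S$ is projective over $K$, this is the cohomology of the usual
Hochschild complex. A \emph{gap} at a prime $\fq$ is an interval of
non-negative integers $n$ on which $\HH^n(S|K;M)_\fq=0$. The
\emph{length} of an interval is the number of its elements.

As in \cite{Ro,AI} we pass to algebra retracts. Part (i) of the
following lemma is established in the proof of \cite[Theorem 2.3]{AI}.
The morphism in part (ii) is a form of the fundamental class of a flat
map, see \cite{KW,AJL}.

\begin{Le}\label{retract}
Let $(A,\fm,k)\to R$ be a flat local homomorphism, essentially of
finite type, and let $R\to A$ be an $A$-algebra homomorphism with
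kernel $I$. Assume that $B=R/\fm R$ is not regular and let $e$ be its
embedding dimension. Put $C=A\lt_RA$, with $A$ acting on the left
factor.
\begin{enumerate}
\item[(i)] The degrees $0,1,\dots,e$ and $e+2j$, $j\geq 1$, are
visible for $C$.
\item[(ii)] Assume that $B$ is Cohen--Macaulay of dimension $d$ and
that $R$ is smooth over $A$ at every non-maximal prime containing $I$.
Then there is a morphism $c:C\to W[d]$ with properties (a) and (b) of
Lemma \ref{edge}.
\end{enumerate}
\end{Le}

\begin{proof} (i) Since $R=A\oplus I$, the ideal $I$ is minimally
generated by $e$ elements. By flatness $k\lt_RA\simeq k\lt_Bk$. This
complex is unbounded, so $I$ is not generated by a regular sequence.
Hence the acyclic closure $G$ of $R\to A$ has exterior variables
$x_1,\dots,x_e$ of degree one and at least one divided power variable
$y$ of degree two. The acyclic closure of a retraction is a minimal
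resolution, by a theorem of Avramov and Rahbar-Rochandel (see
\cite[1.3]{AI}). The elements $x_1\cdots x_i$, $0\leq i\leq e$, and
$x_1\cdots x_ey^{(j)}$ are cycles of $C=A\ot_RG$. Their images in
$k\ot_RG$ are non-zero, and this complex has zero differential.

(ii) Write $R=P/J$, where $P=A[z_1,\dots,z_N]_{(\fm,z)}$ and all $z_i$
map to $I$. Since $R$ is flat over $A$, its minimal $P$-free
resolution reduces modulo $\fm$ to that of $B$ over $P/\fm P$. It has
length $N-d$, and its dual is acyclic modulo $\fm$. By the local
criterion of flatness, $\rhom_P(R,P)\simeq\omega[d-N]$ for an $A$-flat
$R$-module $\omega$, and $\omega_B=\omega/\fm\omega$ is the canonical
module of $B$. By adjunction
\begin{equation}\label{dual}
\rhom_R(A,\omega)\simeq\rhom_P(A,P)[N-d]\simeq A[-d].
\end{equation}
Let $\theta:A\to\omega[d]$ be a generator of $\ext^d_R(A,\omega)$, and
put $W=A\lt_R\omega$ and $c=A\lt_R\theta$.

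Localize at a non-maximal prime containing $I$. By smoothness both $I$
and $J$ are then generated by regular sequences. So $\omega$ is free
of rank one, and by (\ref{dual}) the sequence generating $I$ has
length $d$. The generator $\theta$ is represented by an isomorphism
from the top term of the Koszul complex of this sequence to $\omega$.
This proves (a).

By flatness $k\lt_Ac=k\lt_B\bar\theta$, where
$\bar\theta:k\to\omega_B[d]$ is obtained from $\theta$ by base change.
Put $(-)^\dagger=\rhom_B(-,\omega_B[d])$. Then $k^\dagger\simeq k$ and
$(\omega_B[d])^\dagger\simeq B$, and for every complex $L$ of
$B$-modules there is a natural isomorphism
$$\hom_k(k\lt_BL,k)\simeq\rhom_B(k,L^\dagger).$$
Therefore $\Hg_d(k\lt_B\bar\theta)$ is dual to the map
$\ext^d_B(k,B)\to\ext^d_B(k,k)$ induced by
$\bar\theta^\dagger:B\to k$. If this map were non-zero, the $d$-th
syzygy in the minimal resolution of $k$ would map onto $B$. But by a
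theorem of Dutta \cite[Corollary 1.3]{Du}, a local ring is regular if
some syzygy of its residue field has a non-zero free summand. This
proves (b).
\end{proof}

\begin{Th}\label{bound}
Let $M$ be a finite $S$-module, let $\fq$ be a prime in its support
and put $\delta=\dim M_\fq$. Assume that $S_\fq$ is not smooth over
$K$. Then all gaps at $\fq$ of length at least two lie in a single
interval of length at most $\delta$. If the fibre of $K\to S$ is
Cohen--Macaulay at $\fq$, then they lie in a single interval of length
at most $\max(\delta-2,0)$.
\end{Th}

\begin{proof} We divide the argument into three steps.

{\bf Step 1. Reduction to a retract}. Let $\fp\subseteq\fq$ be minimal
among the primes in the support of $M$ at which $S$ is not smooth. A
gap at $\fq$ is a gap at $\fp$. Put $A=S_\fp/\ann(M_\fp)$, with
maximal ideal $\fm$ and residue field $k$, and put $t=\depth M_\fp$.
Then
$$t\leq\dim M_\fp\leq\delta.$$
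Let $R$ be the localization of $A\ot_KS$ at the preimage of $\fm$
under the multiplication map $A\ot_KS\to A$. We use the notation $I$,
$B$, $e$, $C$ of Lemma \ref{retract}. Since $S$ is flat over $K$, base
change gives
$$\HH^n(S|K;M)_\fp\cong\ext^n_R(A,M_\fp)\cong\ext^n_A(C,M_\fp).$$
We denote this module by $H^n$. The ring $B$ is the local ring of
$k\ot_KS$ at a rational point lying over $\fp$. It is not regular,
because $S$ is flat and not smooth at $\fp$. By the choice of $\fp$,
the $A$-algebra $R$ is smooth at all non-maximal primes containing
$I$.

{\bf Step 2. The general bound}. At each of these primes $I$ is
generated by a regular sequence, whose length is the relative
dimension there. Let $d$ be the greatest of these lengths, with $d=-1$
if $A$ is artinian. The Koszul complex shows that $H^n\not=0$ for
$0\leq n\leq d$, and that $\Hg_i(C)$ has finite length for $i>d$.
Semicontinuity of fibre dimension gives $d\leq\dim B<e$. By Lemma
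\ref{retract}(i) and Lemma \ref{high} we obtain
$$H^n\not=0\ \ {\rm for}\ \ d+t+1\leq n\leq e+t\ \ {\rm and\ for}\ \
n=e+t+2j,\ j\geq1.$$
Hence every gap of length at least two lies in $[d+1,d+t]$. This
proves the first assertion.

{\bf Step 3. Cohen--Macaulay fibres}. The set of points at which the
fibres of $K\to S$ are Cohen--Macaulay is open, and this property is
preserved by extension of the ground field. So $B$ is Cohen--Macaulay.
If $t\leq1$, there is no gap of length two by Step 2. Let $t\geq 2$.
The proof of Lemma \ref{retract}(ii) shows that $d=\dim B$, and by
that lemma we may apply Lemma \ref{edge}. Recall also that
$H^{d+t+1}\not=0$.

If $M_\fp$ is Cohen--Macaulay, then $H^{d+t-1}\not=0$. So all gaps of
length at least two lie in $[d+1,d+t-2]$, and $t-2\leq\delta-2$. If
$M_\fp$ is not Cohen--Macaulay, then $t\leq\delta-1$, and one of
$H^{d+t-1}$, $H^{d+t}$ is non-zero. So these gaps lie in
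$[d+1,d+t-1]$, and $t-1\leq\delta-2$.
\end{proof}

\begin{Co}\label{cm}
Let $S$ be a Cohen--Macaulay ring of finite dimension. If
$\HH^n(S|K;S)=0$ for $\max(2,\dim S-1)$ consecutive $n\geq0$, then $S$
is smooth over $K$.
\end{Co}

\begin{proof} A flat map with Cohen--Macaulay target has
Cohen--Macaulay fibres. Apply Theorem \ref{bound} to $M=S$ at each
prime.
\end{proof}

\section{Application to determinantal rings}
Let $k$ be any field and let $g\geq3$. In this section $S$ is the
quotient of $k[u_1,\dots,u_g,v_1,\dots,v_g]$ by the ideal $J$ of
$2\times2$ minors of
$$\begin{pmatrix}u_1&\cdots&u_g\\ v_1&\cdots&v_g\end{pmatrix}.$$
Recall that $S$ is a normal Cohen--Macaulay domain of dimension $g+1$
\cite[Section 7.3]{BH}. It is singular at the irrelevant maximal ideal
$\fm$. We identify $S$ with the subring of $k[a,b,w_1,\dots,w_g]$
generated by $u_i=aw_i$ and $v_i=bw_i$. Put
$$y_i=u_i-v_{i+1}\ \ (1\leq i<g),\qquad y_g=u_g,$$
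and
$$K=k[y_1,\dots,y_{g-1}],\qquad K'=k[y_1,\dots,y_g].$$
The ring $S/(y_1,\dots,y_{g-1})$ is the homogeneous coordinate ring of
the rational normal curve of degree $g$. It is a domain of dimension
two in which $y_g\not=0$. So $y_1,\dots,y_g$ is a homogeneous regular
sequence. Hence $K$ and $K'$ are polynomial rings and $S$ is a free
module over each of them. Being singular, $S_\fm$ is smooth over
neither.

The $K$-algebra $S$ is a classical object. It is the deformation of
the cone over the rational normal curve that admits a simultaneous
resolution, see \cite{Ar,Pi}. The point for us is that its relative
dimension is two, while its non-smooth locus has codimension $g+1$.

Let $U=\spec S\setminus\{\fm\}$ be the variety of matrices of rank
one, and let $\pi:U\to\bP^1$ send a matrix to its column space
$[a:b]$. We write $\cO(j)$ for $\pi^*\cO_{\bP^1}(j)$.

\begin{Le}\label{geometry}
(i) The map $U\to\spec K$ is smooth of relative dimension two, and its
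relative tangent bundle $T$ fits into an exact sequence
$$0\to\cO(-g)\to T\to\cO(2)\to0.$$

(ii) One has $\Hg^1(U,\cO(j))=0$ for $j\geq-1$, and
$\Hg^q(U,\cO(j))=0$ for $2\leq q\leq g-1$ and $j\leq g-1$.
\end{Le}

\begin{proof} (i) The variety $U$ is the complement of the zero
section in the vector bundle $\cO_{\bP^1}(-1)^g$. The map
$(\pi,y):U\to\bP^1\times\spec K$ is the restriction of the bundle map
$$\cO_{\bP^1}(-1)^g\to\cO_{\bP^1}^{g-1},\qquad
(w_i)\mapsto(aw_i-bw_{i+1}).$$
This map is surjective at every point $[a:b]$. So its kernel is a line
bundle, necessarily $\cO_{\bP^1}(-g)$. Therefore $(\pi,y)$ is smooth
with relative tangent bundle $\cO(-g)$. It remains to compose with the
projection to $\spec K$.

(ii) Let $V=(\bA^2\setminus0)\times(\bA^g\setminus0)$. The map
$V\to U$ is the pullback of $\bA^2\setminus0\to\bP^1$. It is affine,
and the direct image of $\cO_V$ is $\bigoplus_j\cO(j)$. So
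$\Hg^q(U,\cO(j))$ is the part of degree $j$ of $\Hg^q(V,\cO_V)$, where
$a,b$ have degree $1$ and the $w_i$ have degree $-1$. By the K\"unneth
formula, the only non-zero groups with $0<q<g$ are
\begin{align*}
\Hg^1(V,\cO_V)&=(ab)^{-1}k[a^{-1},b^{-1}]\ot k[w_1,\dots,w_g],\\
\Hg^{g-1}(V,\cO_V)&=k[a,b]\ot(w_1\cdots w_g)^{-1}k[w_1^{-1},\dots,w_g^{-1}].
\end{align*}
The first lies in degrees $\leq-2$ and the second in degrees $\geq g$.
\end{proof}

\begin{Th}\label{gaps} With the above notation the following hold.
\begin{enumerate}
\item[(i)] $\HH^n(S|K;S)=0$ for $4\leq n\leq g$.
\item[(ii)] If $g=3$, then $\HH^3(S|K;S)=\HH^4(S|K;S)=0$.
\item[(iii)] The module $M=S/(v_1,\dots,v_g)$ has dimension $g$, and
$\HH^n(S|K';M)=0$ for $2\leq n\leq g-1$.
\end{enumerate}
\end{Th}

\begin{proof} (i) Let $C=S\lt_{S\ot_KS}S$. Then (\ref{ss}) takes the
form
$$E^{q,i}=\ext^q_S(\Hg_i(C),S)\Longrightarrow\HH^{q+i}(S|K;S).$$
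Since $\Hg_0(C)=S$, we have $E^{q,0}=0$ for $q>0$. By Lemma
\ref{geometry}(i) and the Hochschild--Kostant--Rosenberg theorem,
$\Hg_i(C)$ restricts to $\Lambda^iT^\vee$ on $U$. In particular it is
supported at $\fm$ for $i\geq3$. As $S_\fm$ has depth $g+1$, Lemma
\ref{compare} gives $E^{q,i}=0$ for $i\geq3$ and $q\leq g$. It also
gives
$$E^{q,1}\cong\Hg^q(U,T),\qquad E^{q,2}\cong\Hg^q(U,\cO(2-g)),
\qquad q\leq g-1.$$
By Lemma \ref{geometry} these groups vanish for $2\leq q\leq g-1$.
Thus all terms of total degree $n$ vanish when $4\leq n\leq g$.

(ii) The terms of total degree $3$ or $4$ not yet treated are
$E^{1,2}$ and $E^{3,1}$. The first is $\Hg^1(U,\cO(-1))=0$. The second
is $\ext^3_S(\Omega_{S|K},S)$. Consider the conormal sequence
$$J/J^2\to S^4\to\Omega_{S|K}\to0.$$
The first map is injective on $U$, so its kernel is supported at
$\fm$. Since $S_\fm$ has depth four, we get
$E^{3,1}\cong\ext^2_S(J/J^2,S)$. By the Hilbert--Burch theorem
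$J/J^2=S^3/Q$, where $Q$ is generated by the rows $a(w_1,w_2,w_3)$ and
$b(w_1,w_2,w_3)$. The module $Q\cong Sa+Sb$ restricts to $\cO(1)$ on
$U$. Lemmas \ref{compare} and \ref{geometry} now give
$$E^{3,1}\cong\ext^1_S(Q,S)\cong\Hg^1(U,\cO(-1))=0.$$

(iii) Put $I=(v_1,\dots,v_g)$. The map $K'\to M=k[u_1,\dots,u_g]$ is
an isomorphism of rings. Hence $M\ot_{K'}S=S$, and
$$\HH^n(S|K';M)\cong\ext^n_S(M,M)\cong\ext^n_M(C',M),
\qquad C'=M\lt_SM.$$
Where $u_i$ is invertible, $I$ is generated by the non-zero-divisor
$v_i$. So $\Hg_j(C')$ is supported at the origin for $j\geq2$, and it
contributes to (\ref{ss}) only in total degrees $\geq g+2$. The module
$\Hg_0(C')=M$ contributes only in degree zero. Finally,
$\Hg_1(C')=I/I^2$ is the $M$-module with generators $v_i$ and
relations $u_iv_j=u_jv_i$. It is therefore isomorphic to the ideal
$(u_1,\dots,u_g)$ of $M$. For $n\geq 2$ we get
$$\ext^{n-1}_M(I/I^2,M)\cong\ext^n_M(k,M),$$
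and this is zero unless $n=g$.
\end{proof}

By (iii), the bound $\delta-2$ of Theorem \ref{bound} is attained for
every $\delta\geq3$. By (ii) and Corollary \ref{cm}, four is the least
dimension of a non-smooth Cohen--Macaulay algebra $S$ for which two
consecutive groups $\HH^n(S|K;S)$, $n\geq0$, vanish.

We can now answer the question of \cite{AI}. In the last statement
$K$, $S$, $M$ and $\fq$ are again arbitrary, as in Section 3.

\begin{Co} Let $\delta\geq4$ and $\ell\geq1$. Consider the following
assertion: if $\dim M_\fq=\delta$ and there are two gaps at $\fq$ of
length $\ell$ whose initial points have different parity, then $S_\fq$
is smooth over $K$.
\begin{enumerate}
\item[(i)] The assertion is true for $\ell\geq\delta$.
\item[(ii)] For algebras with Cohen--Macaulay fibres it is true if and
only if $\ell\geq\delta-2$.
\end{enumerate}
For $\ell\leq\delta-3$ it fails even when $K$ is a polynomial ring
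over a field and $S$ is a normal Cohen--Macaulay domain, free over
$K$.
\end{Co}

\begin{proof} An interval containing two different intervals of length
$\ell$ has length at least $\ell+1$. So the positive statements follow
from Theorem \ref{bound}. If $\ell\leq\delta-3$, take $g=\delta$ and
$\fq=\fm$ in Theorem \ref{gaps}(iii). Then $[2,\ell+1]$ and
$[3,\ell+2]$ are gaps, and $S_\fm$ is not smooth over $K'$.
\end{proof}

{\bf Remark}. Two finer points are not decided here. Without the
hypothesis on the fibres, we only show that the least sufficient
length is $\delta-2$, $\delta-1$ or $\delta$. Also, the base rings in
our examples have dimension at least two. Over a field Theorem
\ref{bound} applies, but we do not claim that it is sharp.

\end{document}
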